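# Halving Balls by Repeated Selection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Given $n$ pairwise disjoint unit balls in $\mathbb R^d$, we want a hyperplane that splits their centers evenly and meets few of the balls. Hoffmann, Kusters and Miltzow gave deterministic algorithms for an approximate split in $\mathbb R^d$. By a separate and longer argument they found, in linear time, a halving line in the plane that meets $O(n^{5/6+\varepsilon})$ disks.

We derive all of these results from two short counting lemmas. The only subroutine is linear-time selection. The proof also improves the planar bound to $O(n^{2/3+\varepsilon})$ and gives exact halving in linear time in every fixed dimension.

## 1 Introduction

Throughout, $\mathcal D$ is a family of $n$ pairwise disjoint unit balls in $\mathbb R^d$, with $d\ge2$, and $P$ consists of their centers. Call a hyperplane an *$m$-separator* if both of its closed halfspaces hold at least $m$ centers, and *halving* if it is an $n/2$-separator. A divide-and-conquer algorithm must pass each intersected ball to both subproblems, so a useful separator meets few balls.

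In the plane, some halving line meets only $O(\sqrt{n\log n})$ disks, as shown by Alon, Katchalski and Pulleyblank [1]. Hoffmann, Kusters and Miltzow [4] proved three theorems on finding separators deterministically. The hardest of them, and the only one with an exact split, finds a halving line that meets $O(n^{5/6+\varepsilon})$ disks in linear time. We prove all three in the following forms, numbered as in [4]. All algorithms are deterministic and run on a real RAM with roots. Hidden constants depend only on $d$, and in Theorem 3 also on $\varepsilon$.

**Theorem 1.** *For every $\alpha\in(0,1/2)$, an $\alpha n$-separator that meets $O\big((n/(1-2\alpha))^{(d-1)/d}\big)$ balls can be found in $O(n/(1-2\alpha))$ time.*

**Theorem 2.** *Let $f(n)\in\omega(1)\cap O(\log n)$. For large $n$, a hyperplane with at least $\frac n2(1-1/f(n))$ balls entirely on each side can be found in $O(n)$ time.*

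**Theorem 3.** *For every $\varepsilon>0$, a halving hyperplane that meets $O(n^{1-1/(2d-1)+\varepsilon})$ balls can be found in $O(n)$ time. In the plane, the bound is $O(n^{2/3+\varepsilon})$.*

In [4], Theorem 2 takes $O(nf(n))$ time, and Theorem 3 covers only the plane, with exponent $5/6+\varepsilon$.

The arXiv version of [4] prints the running time in Theorem 1 as $O((1-2\alpha)n)$. This is a misprint: the proof there needs at least $d/(1-2\alpha)$ directions and gives the time stated above. The printed bound cannot hold uniformly in $\alpha$. If an algorithm reads fewer than $\alpha n$ centers, all the others might lie strictly on one side of its output. For fixed $\alpha$, both bounds are $O(n)$.

**Related work.** Löffler and Mulzer [6] turned the argument of [1] into a randomized algorithm with linear expected time. They also used simplicial partitions to compute an almost halving line deterministically in $O(n\log n)$ time. Carmi et al. [3] studied line separators for overlapping disks.

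The closest work is [4]. Its first two theorems rest on a construction for Heilbronn's triangle problem. Its third follows the ham-sandwich algorithm of Lo, Matoušek and Steiger [5]. It divides the dual arrangement into slabs with few vertices each, encloses a level in trapezoids, and thickens these to curved tubes. An integral estimate then bounds the number of lines that enter the tubes, in every iteration.

Our simplification is to preserve a block of middle *ranks* instead of a metric neighborhood of the median. The iterations then involve no distances, and disjointness is used just once, at the end. We also subdivide the directions uniformly and try every cell, so we never need to estimate the number of vertices in a slab.

Several ingredients are borrowed, although we prove them here. Prune and search over slopes goes back to Megiddo [7] and to [5]. The count of exchanged pairs in Lemma 5 is the idea behind the trapezoid lemma of [5]. Lemma 6 is the volume and double counting argument of [1, 4], for a constant number of directions. The bisection in the proof of Theorem 1 is a variant of a search in [4]. The only result we use without proof is that the element of a given rank among $N$ ordered elements can be found in $O(N)$ time [2].

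**Organization.** Section 2 states a generic theorem and obtains Theorems 1–3 by choosing its parameters. Section 3 proves the generic theorem.

## 2 Separating and halving balls in $\mathbb R^d$

The generic algorithm runs for $t$ iterations, each of which reduces the number of points by a factor of about $g$. It returns a halving hyperplane whose neighborhood contains few centers.

**Theorem 4.** *There is a constant $C=C(d)\ge2$ with the following property. Let $g\ge2$ and $t\ge0$ be integers, put $k=g^t$, and let $\tau\ge1$ satisfy*
$$C^{t+1}\,k^{2d-1}\,\tau^d\le n. \tag{1}$$
*Then a halving hyperplane with at most $n/k$ centers within distance $\tau$ can be found in $O(g^{2d-2}n)$ time.*

Theorem 3 is the case of constant $g$, and Theorem 1 is the case of constant $t$. In both proofs we may assume that $n$ exceeds a suitable constant, since otherwise any halving hyperplane will do.

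*Proof of Theorem 3.* Fix $g\ge2$ with $g^\varepsilon\ge C$. Take $\tau=1$ and the largest $t$ that satisfies (1). As $t+1$ violates (1),
$$n<C^{t+2}(gk)^{2d-1}\le C\,(gk)^{2d-1+\varepsilon}.$$
Hence Theorem 4 gives, in $O(n)$ time, a halving hyperplane that meets at most
$$n/k=O\big(n^{1-1/(2d-1+\varepsilon)}\big)=O\big(n^{1-1/(2d-1)+\varepsilon}\big)$$
balls. ∎

*Proof of Theorem 2.* For small $\varepsilon$, the hyperplane of Theorem 3 meets $o(n/\log n)$ balls. For large $n$, this is less than $n/(2f(n))$. ∎

*Proof of Theorem 1.* Put $\delta=1-2\alpha$ and $t=2d-2$. Let $\tau(g)$ be the value of $\tau$ that gives equality in (1). We may assume $\tau(2)\ge1$. Take the smallest $g\ge2$ for which $g^t\ge2/\delta$ or $\tau(g+1)<1$. By minimality, $\tau:=\tau(g)\ge1$ and $k=O(1/\delta)$.

Theorem 4 yields a halving hyperplane $H$ in $O(kn)=O(n/\delta)$ time. Since
$$\frac{n}{k\tau}=O\big((kn)^{(d-1)/d}\big),$$
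it suffices to find an $\alpha n$-separator that meets $O(n/(k\tau))$ balls. If $\tau\le4^t$, then $H$ is one.

Otherwise $\tau(g+1)\ge\tau/4^t>1$, and so $k\ge2/\delta$. Consider the open slab of width $2\tau$ centered at $H$. Every hyperplane inside it has at least $n/2-n/k\ge\alpha n$ centers in each closed halfspace. Cut the slab into two open slabs of half the width and keep one with the fewest centers. Repeat until the width lies in $(2,4]$. The final slab contains at most $2n/(k\tau)$ centers, and its middle hyperplane meets only balls centered in it. The number of centers at least halves at each step, so this search takes $O(n+\log\tau)=O(n)$ time. ∎

## 3 A deterministic prune and search algorithm

**Directions and ranks.** A point $s\in[0,1]^{d-1}$ represents the direction $v_s=(s,1)\in\mathbb R^d$. A *cube* is a closed axis-parallel cube in $[0,1]^{d-1}$. For $d=2$, it is just an interval of slopes. The *order at $s$* sorts the centers $p$ by $\langle v_s,p\rangle$, with ties broken by a fixed numbering. For distinct centers $p$ and $q$,
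$$\text{the set of all $s$ at which $p$ precedes $q$ is convex,} \tag{2}$$
because it is defined by one linear inequality, strict or not.

Let $L\subseteq P$ have $N$ points. Its *median* at $s$ is the point of rank $\lceil N/2\rceil$. Write $H_s(L)$ for the hyperplane through this point with normal $v_s$. Thus $H_s(P)$ is always halving. For $1\le M\le N$ with $M\equiv N\pmod 2$, the *$M$ middle points* of $L$ at $s$ are those left after removing the first $(N-M)/2$ and the last $(N-M)/2$ points. They have the same median as $L$.

**Overview of the algorithm.** We fix $M\approx n/k$ and maintain a cube $Q$ and a set $L\subseteq P$. The invariant is that $L$ and $P$ have the same $M$ middle points at every $s\in Q$. Each iteration shrinks both $Q$ and $L$. Once $|L|\le3M$, we try a constant number of directions in $Q$ and find one for which fewer than $M/2$ points of $L$ are near the median hyperplane. No discarded point can then be near it, because at least $M/2$ middle points lie in the way.

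**A single iteration.** This step does not use the disjointness of the balls.

**Lemma 5.** *Let $L\subseteq P$ have $N$ points, let $1\le M\le N$ with $M\equiv N\pmod2$, let $Q$ be a cube of side $w$, and let $g\ge2$ be an integer. In $O(g^{2d-2}N)$ time one can find a cube $Q'\subseteq Q$ of side $w/(16^dg^2)$ and a set $L'\subseteq L$ such that*

- *$M\le|L'|\le M+N/g$ and $|L'|\equiv M\pmod 2$, and*
- *$L'$ and $L$ have the same $M$ middle points at every $s\in Q'$.*

*Proof.* Put
$$m=16^dg^2,\qquad u=\lfloor N/(4g)\rfloor,\qquad a=(N-M)/2-u.$$
If $a\le u$, then $N\le M+4u$, and we take $L'=L$ and any subcube of the required size.

Otherwise, divide $Q$ into a grid of $m^{d-1}$ equal cells. At each grid vertex, color the first $a$ points of $L$ red, the last $a$ blue, and the rest gray. Call a point *unstable* in a cell if its color is not the same at all corners of the cell. We claim that some cell has at most $u$ unstable points.

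Consider a grid edge $e$ with endpoints $s$ and $s'$. Suppose that $r_e$ points are red at $s$ but not at $s'$. Then exactly $r_e$ points are red at $s'$ but not at $s$. Each point of the first kind exchanges order with each point of the second kind, so at least $r_e^2$ pairs are exchanged along $e$. By (2), a pair is exchanged along at most one of the $m$ edges of a grid line. Hence, on every grid line,
$$\sum_e r_e^2\le N^2,\qquad\text{and by Cauchy–Schwarz}\qquad \frac1m\sum_e r_e\le\frac N{\sqrt m}.$$
The same holds for blue. So on average at most $4N/\sqrt m$ points change color along an edge of the line.

An unstable point changes color along some edge of its cell, and a cell has $(d-1)2^{d-2}\le4^{d-2}$ edges. Choose a cell uniformly at random. Each of its edges, given the grid line that it lies on, is uniform among the $m$ edges of that line. The expected number of unstable points is therefore at most $4^{d-1}N/\sqrt m=N/(4g)$. This proves the claim.

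We find such a cell $Q'$ by coloring all vertices, with two selections each, and inspecting all cells. This takes $O(m^{d-1}N)=O(g^{2d-2}N)$ time.

At least $a-u$ points are red at every corner of $Q'$, and at most $a+u$ points are red at some corner. A point that is always red precedes every point that is never red. This holds at all corners, and so by (2) it holds throughout $Q'$. Its rank is therefore at most $a+u=(N-M)/2$, which places it before the $M$ middle points. Symmetrically, a point that is always blue comes after them.

Delete $a-u$ points that are always red and $a-u$ points that are always blue. This preserves the $M$ middle points throughout $Q'$ and leaves $N-2(a-u)=M+4u\le M+N/g$ points. ∎

**How to pick the final direction.** Since the balls are disjoint, few centers can be near $d$ hyperplanes with independent normals.

**Lemma 6.** *For every integer $r\ge d$ there is a constant $c=c(d,r)>0$ with the following property. Let $L\subseteq P$ have $N$ points, let $Q$ be a cube of side $w$, and let $1\le\tau^d\le cNw^{d-1}$. In $O(rN)$ time one can find $s\in Q$ such that fewer than $dN/r$ points of $L$ are within distance $\tau$ of $H_s(L)$.*

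*Proof.* Let $s_0$ be the corner of $Q$ with the smallest coordinates. For $j=1,\dots,r$, put
$$s_j=s_0+w\,(x_j,x_j^2,\dots,x_j^{d-1})\in Q,\qquad x_j=j/r.$$
Let $S_j$ be the set of points of $L$ within distance $\tau$ of $H_{s_j}(L)$. We return an $s_j$ for which $|S_j|$ is smallest.

Take any $d$ of the indices, and form the matrix with rows $v_{s_j}$. Subtracting multiples of its last column removes $s_0$. Vandermonde's formula then shows that its determinant has absolute value $\Delta\ge w^{d-1}r^{-d(d-1)/2}$. As $\|v_{s_j}\|\le\sqrt d$, the points within distance $2\tau$ of all $d$ hyperplanes form a parallelepiped of volume at most $(4\sqrt d\,\tau)^d/\Delta$. Because $\tau\ge1$, it contains every ball whose center lies in all $d$ sets $S_j$.

The balls are disjoint, and there are $\binom rd$ choices of indices. So at most $K\tau^d/w^{d-1}\le KcN$ points lie in $d$ or more of the sets, where $K$ depends only on $d$ and $r$. Choose $c<1/(Kr)$. Then
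$$\sum_{j=1}^r|S_j|\le(d-1)N+r\,KcN<dN,$$
and the smallest set has fewer than $dN/r$ points. ∎

If constants may depend on $\alpha$, then Theorem 1 needs no pruning at all. Apply Lemma 6 with $L=P$, $w=1$, $r=\lceil2d/(1-2\alpha)\rceil$ and $\tau=(cn)^{1/d}$, and bisect the slab as in Section 2.

**Analysis of the algorithm.** It remains to combine the two lemmas.

*Proof of Theorem 4.* Let $c=c(d,6d)$ and $C=\max\{16^{d(d-1)},1/c\}$. Let $M$ be the least integer with $M\ge n/k$ and $M\equiv n\pmod2$. Then $M\le n$. Also $M\le2n/k$, since (1) gives $n/k\ge2$.

Start with $L_0=P$ and the cube $[0,1]^{d-1}$, and apply Lemma 5 $t$ times to obtain $L_1,\dots,L_t$. From $|L_{i+1}|\le M+|L_i|/g$ and $g\ge2$, induction gives
$$|L_i|\le n/g^i+2M\le5n/g^i\qquad(0\le i\le t).$$
The iterations therefore take $O(g^{2d-2}n)$ time in total.

The final set $L=L_t$ satisfies $n/k\le M\le|L|\le3M$, and the final cube $Q$ has side $w=16^{-dt}k^{-2}$. By (1) and the choice of $C$,
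$$\tau^d\le\frac{c\,n}{16^{d(d-1)t}\,k^{2d-1}}\le c\,|L|\,w^{d-1}.$$
Lemma 6 with $r=6d$ thus finds $s\in Q$ such that fewer than $|L|/6\le M/2$ points of $L$ are within distance $\tau$ of $H=H_s(L)$.

At $s$, the sets $L$ and $P$ have the same $M$ middle points. In particular, $H=H_s(P)$ is halving. Suppose that a center other than these middle points were within distance $\tau$ of $H$. Then so would be all the middle points between it and the median, including the median itself. These are at least $M/2$ points of $L$, a contradiction. Hence every center within distance $\tau$ of $H$ belongs to $L$, and there are fewer than $M/2\le n/k$ of them. ∎

## 4 Conclusions

Approximate and exact halving both follow from two facts. Two points exchange order at most once along a line of directions, and a small parallelepiped holds few disjoint balls. The first lets us discard points without measuring distances, and the second is needed for only a constant number of directions.

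We have not tried to optimize constants. Taking a larger constant $t$ in the proof of Theorem 1 lowers its running time to $O(n/(1-2\alpha)^\eta)$ for any fixed $\eta>0$, with constants that depend on $d$ and $\eta$.

In the plane, a gap remains between our exponent $2/3+\varepsilon$ and the existential bound of [1]. Can a halving line that meets $O(\sqrt{n\log n})$ disks be found in deterministic linear time?

## References

[1] N. Alon, M. Katchalski and W. R. Pulleyblank. Cutting disjoint disks by straight lines. *Discrete Comput. Geom.* 4 (1989), 239–243.

[2] M. Blum, R. W. Floyd, V. Pratt, R. L. Rivest and R. E. Tarjan. Time bounds for selection. *J. Comput. System Sci.* 7 (1973), 448–461.

[3] P. Carmi, M. K. Chiu, M. J. Katz, M. Korman, Y. Okamoto, A. van Renssen, M. Roeloffzen, T. Shiitada and S. Smorodinsky. Balanced line separators of unit disk graphs. *Comput. Geom.* 86 (2020), 101575.

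[4] M. Hoffmann, V. Kusters and T. Miltzow. Halving balls in deterministic linear time. *Proc. ESA 2014*; arXiv:1405.1894.

[5] C.-Y. Lo, J. Matoušek and W. Steiger. Algorithms for ham-sandwich cuts. *Discrete Comput. Geom.* 11 (1994), 433–452.

[6] M. Löffler and W. Mulzer. Unions of onions: preprocessing imprecise points for fast onion decomposition. *J. Comput. Geom.* 5 (2014); arXiv:1302.5328.

[7] N. Megiddo. Partitioning with two lines in the plane. *J. Algorithms* 6 (1985), 430–433.
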